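\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BH}{\mathbf{B}(\mathcal{H})}
\newcommand{\BK}{\mathbf{B}(\mathcal{K})}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmg}{Generator Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
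\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Kadison--Singer algebras with a prescribed diagonal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for Kadison--Singer algebras: every von
Neumann algebra is $*$-isomorphic to the diagonal of such an algebra.
A von Neumann algebra on a separable Hilbert space is itself the
diagonal of a reflexive algebra which is maximal even among all
algebras with that diagonal. If the commutant has no abelian summand,
six invariant subspaces suffice, and this number is best possible.
For commutants with a summand of type $\mathrm{II}_1$ the separable
result uses the recent solution of the generator problem. On
non-separable spaces a change of representation can be necessary.
\end{abstract}

\section{Introduction}

The {\it diagonal} of a subalgebra $\A$ of the algebra $\BH$ of bounded
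operators on a Hilbert space $\h$ is $\Delta(\A)=\A\cap\A^*$. Kadison
and Singer~\cite{KS} studied the algebras that are maximal among those
whose diagonal is a given maximal abelian von Neumann algebra. Ge and
Yuan~\cite{GY1,GY2} extended the theory to arbitrary diagonals, in
order to study a von Neumann algebra through a small generating
lattice of projections. We recall their definitions.

For a set $\Lc$ of projections, $\Alg\Lc$ is the algebra of operators
leaving the range of every $p\in\Lc$ invariant. Algebras of this form
are called {\it reflexive}, and $\Delta(\Alg\Lc)$ is the commutant
$\Lc'$. Dually, $\Lat\A$ is the lattice of projections with
$\A$-invariant range, and lattices of this form are called reflexive.
A {\it Kadison--Singer algebra}, or {\it KS-algebra}, is a reflexive
algebra which is maximal among the reflexive algebras with the same
diagonal. Its lattice is called a {\it KS-lattice}. Equivalently, a
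KS-lattice is minimal among the reflexive lattices generating a given
von Neumann algebra. Following Dong and Wang (see~\cite{Cui}), a
KS-algebra is called {\it strong} if it is maximal among all
subalgebras of $\BH$ with the same diagonal, closed or not.

These definitions raise a basic question: {\it which von Neumann
algebras are diagonals of KS-algebras?} Zorn's lemma does not answer
it, because the reflexive algebra generated by an increasing union may
have a larger diagonal than the union has. To our knowledge the answer
has been known only in particular cases. Ge and Yuan constructed
KS-algebras with hyperfinite diagonals~\cite{GY1} and a KS-lattice
determined by three free projections~\cite{GY2}. Hou and
Yuan~\cite{HY} extended the latter construction to double triangle
lattices in finite von Neumann algebras. Ravichandran~\cite{Rav}
obtained KS-lattices generating certain interpolated free group
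factors and studied ways of combining KS-algebras. Wang and
Yuan~\cite{WY} and Hou~\cite{Hou} obtained KS-algebras by adjoining a
rank one projection to a nest. Recently Cui~\cite{Cui} constructed
reducible KS-algebras with scalar diagonal on all infinite dimensional
Hilbert spaces. Cui also proved that every reflexive algebra has a
non-separable amplification similar to a strong KS-algebra; in that
theorem the diagonal is not prescribed.

We prove that every von Neumann algebra on a separable Hilbert space
is the diagonal of a strong KS-algebra (Theorem~\ref{main}). When the
commutant has no abelian summand, the algebra is obtained from a block
triangular algebra with at most three diagonal blocks by a similarity
arbitrarily close to the identity. All information about the diagonal
is carried by the similarity. Section 2 gives a condition for such an
algebra to be maximal, and Section 3 shows that this condition is
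compatible with a prescribed diagonal. For the type $\mathrm{II}_1$
part of the commutant, and nowhere else, we use the solution of the
generator problem in the preprint~\cite{OpenAI}.

In the last section we drop separability. We determine which von
Neumann algebras with abelian commutant are diagonals of KS-algebras,
and find that some are not. We then prove that every von Neumann
algebra has an amplification which is the diagonal of a KS-algebra
(Theorem~\ref{ampl}). Thus up to $*$-isomorphism the answer to the
question is that all von Neumann algebras occur. This result does not
depend on~\cite{OpenAI}.

\section{Similarities of block triangular algebras.}

All Hilbert spaces are complex and non-zero. We write $\F$ for the
ideal of finite rank operators in $\BH$, and $\xi\otimes\eta$ for the
operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

In this section $e_1,e_2,e_3$ are mutually orthogonal projections with
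sum $1$, and $T\in\BH$ satisfies
\begin{equation}\label{corner}
T=(e_1+e_2)Te_3 .
\end{equation}
Then $T^2=0$, so $S=1+T$ is invertible with $S^{-1}=1-T$. Put
$R_0=\set{(1,1),(1,2),(2,2),(3,3)}$ and
$$
\A_0=\Alg\set{e_1,\ e_1+e_2,\ e_3}=\sum_{(i,j)\in R_0}e_i\BH e_j .
$$

\begin{definition}
We denote by $\A_T$ the algebra $S\A_0S^{-1}$.
\end{definition}

The idempotents $f_i=Se_iS^{-1}$ are
$$
f_1=e_1-e_1T,\qquad f_2=e_2-e_2T,\qquad f_3=e_3+T .
$$
An operator $x$ lies in $\A_T$ if and only if $f_ixf_j=0$ for all
$(i,j)\notin R_0$. The following computation is the classical device
of encoding operators by the projection onto a graph
(compare~\cite{Davis}).

\begin{proposition}\label{diag}
The algebra $\A_T$ is reflexive and
$$\Delta(\A_T)=\set{e_1,e_2,e_3,T,T^*}'.$$
If $e_1$ and $e_3$ are non-zero, then $\Lat\A_T$ has six elements when
$e_2\ne0$ and four elements when $e_2=0$.
\end{proposition}
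\begin{proof}
The operator $S$ fixes the vectors of $(e_1+e_2)\h$ and maps $e_3\h$
onto the graph $G=\set{\xi+T\xi\mid \xi\in e_3\h}$. Hence $\A_T$
consists of the operators leaving $e_1\h$, $(e_1+e_2)\h$ and $G$
invariant. In particular it is reflexive, and its diagonal commutes
with $e_1,e_2,e_3$. An operator commuting with these three projections
leaves $G$ invariant if and only if it commutes with $T$. Applying
this to the operator and to its adjoint we get the formula for
$\Delta(\A_T)$.

Since $\A_0$ contains each $e_i\BH e_i$, its invariant subspaces are
sums of some of the spaces $e_i\h$. The only restriction is that
$e_1\h$ must be included if a non-zero $e_2\h$ is. This gives the last
statement.
\end{proof}

We now turn to maximality. An algebra containing $\A_T$ need not be
closed, so we look for new self-adjoint elements among the operators
of finite rank.

\begin{proposition}\label{max}
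Suppose that $e_1T\ne0$ and that one of the following conditions
holds.
\begin{enumerate}
\item[(a)] $e_2=0$.
\item[(b)] $e_2T\ne0$, and $T+T^*$ has an eigenvector $\zeta$ with
$e_1\zeta\ne0$ and $e_2\zeta\ne0$.
\end{enumerate}
Then $\A_T$ is a strong KS-algebra.
\end{proposition}
\begin{proof}
Let $\B$ be a subalgebra of $\BH$ which properly contains $\A_T$. We
will find a projection $p\in\B$ which is not in $\Delta(\A_T)$.

Let $I=\set{i\mid e_i\ne0}$ and let $R$ be the set of pairs
$(i,j)\in I\times I$ such that $f_i\B f_j\ne\set{0}$. We claim that
\begin{equation}\label{finrank}
f_i\F f_j\subseteq\B\quad\text{for all }(i,j)\in R.
\end{equation}
Indeed, choose $x\in\B$ and vectors $\alpha,\beta$ with
$\langle f_ixf_j\alpha,\beta\rangle=1$. Then for all $\xi,\eta\in\h$,
$$
f_i(\xi\otimes\eta)f_j=
\big(f_i(\xi\otimes\beta)f_i\big)\,x\,
\big(f_j(\alpha\otimes\eta)f_j\big)\in\B .
$$
Since $f_i\F f_j\F f_k\ne\set{0}$ for $i,j,k\in I$, it follows
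from~(\ref{finrank}) that $R$ is a transitive relation. It contains
$R_0\cap(I\times I)$ and, as $\B\ne\A_T$, at least one more pair.

Under condition (a) this pair is $(1,3)$ or $(3,1)$. Under condition
(b) transitivity shows that $(2,3)\in R$ implies $(1,3)\in R$, and
that $(3,1)\in R$ implies $(3,2)\in R$. Put $k=1$ under (a) and $k=2$
under (b). We are left with three cases.

{\it Case 1: $(1,3)\in R$.} Then $(1,j)\in R$ for all $j\in I$, so
$f_1\F\subseteq\B$. Choose $\xi\in e_1\h$ with $T^*\xi\ne0$ and let $p$
be the projection onto $\Complex\xi$. Since $f_1\xi=\xi$ we have
$p=f_1p\in\B$. The non-zero vector $T^*\xi$ is orthogonal to $\xi$, so
$p$ does not commute with $T^*$.

{\it Case 2: $(3,k)\in R$.} Then $(i,k)\in R$ for all $i\in I$, so
$\F f_k\subseteq\B$. Choose $\eta\in e_k\h$ with $T^*\eta\ne0$, put
$\xi=f_k^*\eta=\eta-T^*\eta$, and let $p$ be the projection onto
$\Complex\xi$. Since $f_k^*\xi=\xi$ we have $p=pf_k\in\B$. Both
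$e_k\xi$ and $e_3\xi$ are non-zero, so $p$ does not commute with $e_k$.

{\it Case 3: condition (b) holds and $(2,1)\in R$.} Then
$$(1-f_3)\F(1-f_3)\subseteq\B.$$
Let $(T+T^*)\zeta=\lambda\zeta$, and put $\xi=(e_1+e_2)\zeta$ and
$\eta=e_3\zeta$. By~(\ref{corner}),
$$
T\eta=\lambda\xi,\qquad T^*\xi=\lambda\eta,\qquad T\xi=T^*\eta=0 .
$$
Hence the projection $p$ onto $\Complex\xi+\Complex\eta$ commutes with
$T$ and $e_3$, and therefore with $f_3$. Consequently
$$p=f_3pf_3+(1-f_3)p(1-f_3)\in\B.$$
Both $e_1\xi$ and $e_2\xi$ are non-zero, so $e_1\xi$ is not in the range
of $p$. Thus $p$ does not commute with $e_1$.

In each case $p\in\Delta(\B)$, while $p\notin\Delta(\A_T)$ by
Proposition~\ref{diag}.
\end{proof}

To deal with abelian summands and with direct sums we need the
following elementary facts. The argument is the usual one for nest
algebras (see~\cite{KS,GY1}).

\begin{lemma}\label{sum}
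The following statements hold.
\begin{enumerate}
\item If $\Lc$ is a totally ordered set of projections, then $\Alg\Lc$
is a strong KS-algebra.
\item If each von Neumann algebra
$\N_\alpha\subseteq\mathbf{B}(\h_\alpha)$ is the diagonal of a strong
KS-algebra $\A_\alpha$, then $\bigoplus_\alpha\N_\alpha$ is the
diagonal of a strong KS-algebra on $\bigoplus_\alpha\h_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\B\supseteq\Alg\Lc$ be an algebra with diagonal $\Lc'$. For
$x\in\B$ and $p\in\Lc$ the operator $y=(1-p)xp$ lies in $\B$, and
$y^*\in\Alg\Lc$. Hence $y\in\Lc'$, which forces $y=0$. Thus
$x\in\Alg\Lc$, and the first statement is proved.

For the second one, order the index set totally and let $z_\alpha$ be
the projection onto $\h_\alpha$. Let $\A$ consist of all $x$ such that
$z_\alpha xz_\alpha\in\A_\alpha$ for every $\alpha$ and
$z_\beta xz_\alpha=0$ whenever $\alpha<\beta$. Then
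$$
\A=\Alg\Big\{p+\sum_{\gamma<\alpha}z_\gamma\ \Big|\
\alpha\text{ arbitrary},\ p\in\Lat\A_\alpha\Big\}
$$
and $\Delta(\A)=\bigoplus_\alpha\N_\alpha$. Let $\B\supseteq\A$ be an
algebra with the same diagonal. If $x\in\B$ and $\alpha<\beta$, then
$y=z_\beta xz_\alpha\in\B$ and $y^*\in\A$, so as before $y=0$. The
algebra $z_\alpha\B z_\alpha\subseteq\B$ contains $\A_\alpha$ and has
diagonal $\N_\alpha$, so it equals $\A_\alpha$. Hence $\B=\A$.
\end{proof}

\section{Jacobi matrices as generators.}

In this section we show that a von Neumann algebra with separable
predual and no abelian summand has generators $e_1,e_2,e_3,T$ to which
Proposition~\ref{max} applies. We refer to~\cite{KR} for the type
decomposition. Recall that an abelian von Neumann algebra with
separable predual is generated by one self-adjoint element. We also
need the following result.

\begin{thmg}
Every von Neumann algebra with separable predual is generated by two
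self-adjoint elements.
\end{thmg}

This is due to Pearcy~\cite{Pearcy} for algebras of type I and to
Wogen~\cite{Wogen} for properly infinite algebras.
Willig~\cite{Willig} reduced the general case to factors of type
$\mathrm{II}_1$, and that case is~\cite[Theorem 1.2]{OpenAI}.

Let $\D$ be a von Neumann algebra on a Hilbert space $\K$, let
$n\ge2$, and let $E_{ij}$ be the matrix units of the algebra $M_n(\D)$
acting on $\K^n$.

\begin{definition}
An admissible Jacobi matrix in $M_n(\D)$ is an operator
$$
J=\sum_{j=1}^{n-1}h_j\,(E_{j,j+1}+E_{j+1,j}),
$$
where $h_1,\ldots,h_{n-1}$ are self-adjoint elements which generate
$\D$ and satisfy $\frac14\le h_1\le\frac12$ and $1\le h_j\le2$ for
$j\ge2$.
\end{definition}

Note that $\norm{J}\le4$. If $\D$ is abelian and diffuse, a Jacobi
matrix over $\D$ need not have any eigenvectors. The next lemma
chooses the entries so that it has one.

\begin{lemma}\label{jacobi}
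Let $\D$ have separable predual, and suppose that $n=3$ or that $\D$
is abelian. Then $M_n(\D)$ contains an admissible Jacobi matrix $J$.
If $n\ge3$, then $J$ can be chosen to have an eigenvector whose first
and third coordinates are non-zero.
\end{lemma}
\begin{proof}
Fix a non-zero vector $\eta\in\K$. If $n=3$, take two self-adjoint
generators of $\D$. After scaling them and adding scalars we obtain
generators $h_1,h_2$ with the required bounds. The vector
$(h_1^{-1}\eta,\,0,\,-h_2^{-1}\eta)$ lies in the kernel of $J$.

Now let $\D$ be abelian, and choose a generator $h_1$ with
$\frac14\le h_1\le\frac12$. For $n=2$ nothing more is needed. For
$n\ge3$ put
$$
h_2=\Big(\frac{n-1}{n-2}\Big(2-\frac{h_1^2}{2}\Big)\Big)^{1/2},
\qquad h_j=1\quad(3\le j\le n-1).
$$
Then $\frac{15}{8}\le h_2^2\le4$, so $J$ is admissible. Define
invertible elements of $\D$ by
$$
v_2=(n-1)h_2^{-1},\qquad v_1=\tfrac12h_1v_2,\qquad
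v_j=n+1-j\quad(3\le j\le n),
$$
and put $v_{n+1}=0$. We have
\begin{align*}
h_1v_2&=2v_1,\\
h_1v_1+h_2v_3&=\tfrac12h_1^2v_2+\big(2-\tfrac12h_1^2\big)v_2=2v_2,\\
h_2v_2+v_4&=(n-1)+(n-3)=2v_3,\\
v_{j-1}+v_{j+1}&=2v_j\qquad(4\le j\le n).
\end{align*}
Thus $(v_1\eta,\ldots,v_n\eta)$ is an eigenvector of $J$ with
eigenvalue $2$, and all its coordinates are non-zero.
\end{proof}

\begin{proposition}\label{gen}
Let $\M\subseteq\BH$ be a von Neumann algebra with separable predual
and no abelian direct summand, and let $\eps>0$. Then $\M$ is generated
by mutually orthogonal projections $e_1,e_2,e_3$ with sum $1$ and an
operator $T$ with $\norm{T}<\eps$ which satisfy~(\ref{corner}) and the
hypotheses of Proposition~\ref{max}. Moreover, they can be chosen so
that $e_2=0$ exactly when $\M$ is of type $\mathrm{I}_2$.
\end{proposition}
\begin{proof}
For finite $n\ge2$ the summand of $\M$ of type $\mathrm{I}_n$ has the
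form $M_n(\D)$ with $\D$ abelian. The rest of $\M$ is a direct sum of
an algebra of type $\mathrm{II}_1$ and a properly infinite algebra.
Its unit is a sum of three equivalent orthogonal projections, so it
has the form $M_3(\D)$. Omitting zero summands we can write
$$\M=\bigoplus_{k\ge1}M_{n_k}(\D_k),$$
a finite or countable sum in which Lemma~\ref{jacobi} applies to every
term. Let $J_k$ be the matrix given by that lemma and let $E^k_{ij}$ be
the matrix units of the $k$-th term. Put $\delta_k=12^{-k}\eps$ and
$J=\bigoplus_k\delta_kJ_k$, and define
$$
e_1=\sum_{k}\sum_{j\equiv1\ (\mathrm{mod}\ 4)}E^k_{jj},\qquad
e_2=\sum_{k}\sum_{j\equiv3\ (\mathrm{mod}\ 4)}E^k_{jj},\qquad
e_3=\sum_{k}\sum_{j\ \mathrm{even}}E^k_{jj}.
$$
Let $T=Je_3$. A Jacobi matrix links only indices of opposite parity,
so~(\ref{corner}) holds and $J=T+T^*$. Also
$\norm{T}\le4\delta_1<\eps$ and $e_1T\ne0$. If all $n_k$ are equal to
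$2$, that is, if $\M$ is of type $\mathrm{I}_2$, then $e_2=0$. If some
$n_k\ge3$, then $e_2T\ne0$, and the eigenvector of $J_k$ from
Lemma~\ref{jacobi} is an eigenvector of $J$ as in condition (b) of
Proposition~\ref{max}.

It remains to show that the von Neumann algebra $\W\subseteq\M$
generated by $e_1,e_2,e_3,T$ is all of $\M$. Fix $k$, write $n=n_k$,
let $h_1,\ldots,h_{n-1}$ be the entries of $J_k$, and put $h_0=h_n=0$.
The $(i,j)$ entry of $J_k^2$ vanishes when $|i-j|>2$. Hence the $k$-th
component of $e_1J^2e_1\in\W$ is the diagonal matrix
$$
\delta_k^2\sum_{j\equiv1\ (\mathrm{mod}\ 4)}(h_{j-1}^2+h_j^2)\,E^k_{jj}.
$$
The spectrum of $h_{j-1}^2+h_j^2$ lies in $[\frac1{16},\frac14]$ for
$j=1$ and in $[1,8]$ for $j\ge5$. The intervals
$[\delta_k^2/16,\,8\delta_k^2]$ are pairwise disjoint, because
$8\delta_{k+1}^2=\delta_k^2/18$. Therefore $E^k_{11}$ is the spectral
projection of $e_1J^2e_1$ for the interval
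$[\delta_k^2/16,\,\delta_k^2/4]$, and so $E^k_{11}\in\W$.

Suppose that $j<n$ and that $E^k_{11},\ldots,E^k_{jj}\in\W$. Then $\W$
contains
$$
(1-E^k_{11}-\dots-E^k_{jj})\,J\,E^k_{jj}=\delta_kh_jE^k_{j+1,j}.
$$
Since $h_j$ is positive and invertible, the polar decomposition shows
that $E^k_{j+1,j}$ and $h_jE^k_{jj}$ belong to $\W$, and hence so does
$E^k_{j+1,j+1}$. By induction $\W$ contains all the matrix units
$E^k_{ij}$ and all the elements $h_jE^k_{jj}$. These generate
$M_{n_k}(\D_k)$. As $k$ was arbitrary, $\W=\M$.
\end{proof}

\section{Strong KS-algebras with a given diagonal.}

We can now prove the existence theorem. Its hypothesis holds for every
von Neumann algebra on a separable Hilbert space.

\begin{theorem}\label{main}
Let $\N\subseteq\BH$ be a von Neumann algebra whose commutant is a
direct sum of algebras with separable predual. Then $\N$ is the
diagonal of a strong KS-algebra $\A\subseteq\BH$.

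If $\N'$ has separable predual and no abelian direct summand, then for
every $\eps>0$ one can take $\A=\A_T$ with $\norm{T}<\eps$, in such a
way that $\Lat\A$ has four elements if $\N'$ is of type $\mathrm{I}_2$
and six elements otherwise.
\end{theorem}
\begin{proof}
We begin with the second statement. Apply Proposition~\ref{gen} to
$\M=\N'$. By Proposition~\ref{max} the resulting algebra $\A_T$ is a
strong KS-algebra. By Proposition~\ref{diag} its diagonal is
$\M'=\N$ and its lattice has the stated size.

If $\N'$ is abelian with separable predual, let $\Lc$ be the set of
spectral projections of a self-adjoint generator of $\N'$ for the
intervals $(-\infty,t]$. Then $\Lc'=\N$, and $\Alg\Lc$ is a strong
KS-algebra by the first part of Lemma~\ref{sum}.

In general there are orthogonal central projections $z_\alpha$ with
sum $1$ such that each $\N'z_\alpha$ has separable predual and is
either abelian or without abelian summand. The commutant of
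$\N z_\alpha$ on $z_\alpha\h$ is $\N'z_\alpha$, so each $\N z_\alpha$
is the diagonal of a strong KS-algebra. Since
$\N=\bigoplus_\alpha\N z_\alpha$, the second part of Lemma~\ref{sum}
finishes the proof.
\end{proof}

\begin{corollary}\label{lattice}
Every von Neumann algebra $\M$ with separable predual is generated by
a KS-lattice. If $\M$ has no abelian direct summand, the lattice can be
chosen to have at most six elements.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to $\N=\M'$ and note that
$(\Lat\A)''=\Delta(\A)'=\M$.
\end{proof}

The next corollary applies in particular to any two factors of type II
or III. It shows that no similarity invariant of KS-algebras can
recover the diagonal, or even its type.

\begin{corollary}
Let $\N_1$ and $\N_2$ be von Neumann algebras on a separable Hilbert
space whose commutants have no finite type I summand, and let $r>1$.
Then there are strong KS-algebras $\A_1,\A_2$ with
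$\Delta(\A_i)=\N_i$ and an invertible operator $X$ such that
$X\A_1X^{-1}=\A_2$ and $\norm{X}\norm{X^{-1}}<r$.
\end{corollary}
\begin{proof}
For such commutants the projections $e_1,e_2,e_3$ constructed in
Proposition~\ref{gen} are equivalent and have sum $1$, so they have
infinite rank. Hence the two algebras $\A_0$ are conjugate by a
unitary $U$. Let $T_1,T_2$ be the corresponding operators, of norm
less than $\eps$. Then $X=(1+T_2)U(1-T_1)$ conjugates $\A_{T_1}$ onto
$\A_{T_2}$, and $\norm{X}\norm{X^{-1}}\le(1+\eps)^4<r$ for small
$\eps$.
\end{proof}

\begin{remark}
For a factor $\M$ of type $\mathrm{II}_1$ the number six cannot be
lowered. Suppose that a reflexive lattice with at most five elements
generates $\M$. It is modular because $\M$ is finite. No element other
than $0$ and $1$ is comparable with all the others, because such an
element would be central. So either the lattice has at most two
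non-trivial elements, or it is a double triangle, that is, its
non-trivial elements are three pairwise complementary projections. The
first case is impossible since two projections generate an algebra of
type I. The second is excluded by the theorem of Hou and
Yuan~\cite{HY}: the reflexive lattice generated by a double triangle in
a finite von Neumann algebra consists of $0$, $1$ and a set
homeomorphic to the two-dimensional sphere.
\end{remark}

\begin{remark}
Theorem~\ref{main} does not need~\cite{OpenAI} if the type
$\mathrm{II}_1$ summand of $\N'$ is zero or is already known to be
$M_3(\D)$ with $\D$ singly generated. In general the second statement
of the theorem cannot be proved without solving the generator problem.
Indeed, if $q$ is the projection onto the graph of $T$, then $\N'$ is
generated by the two self-adjoint operators $2e_1+e_2$ and $q$.
\end{remark}

\section{Diagonals on non-separable spaces.}

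The hypothesis of Theorem~\ref{main} cannot be omitted. When the
commutant is abelian it is also necessary. The proof rests on the fact
that commutative KS-lattices are totally ordered
(compare~\cite{GY1}), for which we include the short argument.

\begin{proposition}\label{abelian}
Let $\N\subseteq\BH$ be a von Neumann algebra with abelian commutant.
Then the following conditions are equivalent.
\begin{enumerate}
\item $\N$ is the diagonal of a strong KS-algebra.
\item $\N$ is the diagonal of a KS-algebra.
\item $\N'$ is a direct sum of algebras with separable predual.
\end{enumerate}
\end{proposition}
\begin{proof}
In view of Theorem~\ref{main} we only have to show that 2 implies 3.
Let $\A$ be a KS-algebra with diagonal $\N$ and let $\Lc=\Lat\A$, so
that $\Lc''=\N'$. For $p\in\Lc$ put
$$\Lc_p=\set{pq,\ p\vee q\mid q\in\Lc}\subseteq\Lc.$$
Since $p\in\Lc_p$ and $q=pq+(p\vee q)-p$, we have $\Lc_p'=\Lc'$. By
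maximality $\A=\Alg\Lc_p$. Every element of $\Lc_p$ is comparable with
$p$, so $\A$ contains $p\BH(1-p)$. An invariant subspace of
$p\BH(1-p)$ either lies in $p\h$ or contains it. Hence $\Lc$ is totally
ordered.

The abelian algebra $\N'$ is a direct sum of algebras $\N'z$ each of
which has a faithful normal state $\varphi$. For $p,q\in\Lc$ we have
$$\varphi\big((pz-qz)^2\big)=|\varphi(pz)-\varphi(qz)|.$$
Thus $\Lc z$ with the strong topology is homeomorphic to a subset of
$[0,1]$, and so is separable. It follows that $\N'z$ is countably
generated. Having a faithful normal state, it has separable predual.
\end{proof}

\begin{example}
Let $\mu$ be the product of uncountably many copies of the uniform
measure on $\set{0,1}$. The algebra $L^\infty(\mu)$ acting on
$L^2(\mu)$ is its own commutant, and no non-zero direct summand of it
has separable predual. Hence it is not the diagonal of any KS-algebra
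on $L^2(\mu)$.
\end{example}

We now show that this obstruction disappears after amplification. We
combine two earlier constructions. The first is Cui's augmented
triangular algebra~\cite[Section 2.1]{Cui}, which we take with operator
entries. The second is the map
$y\mapsto y\oplus\bigoplus_\gamma h_\gamma^{-1}yh_\gamma$, which
Popovych~\cite[Section 5]{Popovych} used to cut down the diagonal of an
operator algebra. Lemma~\ref{cui} and the maximality argument after it
follow Cui's proofs for scalar entries.

Let $\Lambda$ be a non-empty totally ordered set and let
$\Gamma=\Lambda\times\mathbb{Z}$ be ordered lexicographically. Every
$\gamma\in\Gamma$ has an immediate predecessor and an immediate
successor $\gamma^+$. Let $o$ be one more index and let $(u_\gamma)$ be
the standard basis of $\ell^2(\set{o}\cup\Gamma)$. For a Hilbert space
$\K$ put $\h=\K\otimes\ell^2(\set{o}\cup\Gamma)$, and write operators
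on $\h$ as matrices with entries in $\BK$. Let $\mathcal{C}$ be the set
of $x\in\BH$ such that, for all $\gamma<\delta$ in $\Gamma$,
$$
x_{o\gamma}=x_{\gamma o}=x_{\delta\gamma}=0,\qquad
x_{\gamma\gamma}=x_{oo}.
$$
For $\gamma\in\Gamma$ let $U_\gamma$ be the closed span of the vectors
$u_\delta$ with $\delta\in\Gamma$ and $\delta<\gamma$. For
$c\in\Complex$ put
$$W_\gamma(c)=U_\gamma\oplus\Complex(u_\gamma+cu_o).$$

\begin{lemma}\label{cui}
For any family $(c_\gamma)_{\gamma\in\Gamma}$ of non-zero scalars,
$\mathcal{C}$ is the set of operators leaving all the subspaces
$\K\otimes W_\gamma(c_\gamma)$ invariant. In particular $\mathcal{C}$
is a reflexive algebra.
\end{lemma}
\begin{proof}
It is immediate from the definition that these subspaces are invariant
under $\mathcal{C}$. Conversely, let $x$ leave them invariant. We have
$$
W_\gamma(c_\gamma)\cap W_{\gamma^+}(c_{\gamma^+})=U_\gamma,\qquad
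\bigcap_{\gamma\in\Gamma}\big(W_\gamma(c_\gamma)+U_{\gamma^+}\big)
=\Complex u_o .
$$
Hence $x$ leaves $\K\otimes u_o$ and every $\K\otimes U_\gamma$
invariant. This gives $x_{o\gamma}=x_{\gamma o}=x_{\delta\gamma}=0$ for
$\gamma<\delta$. For $\xi\in\K$ the image of
$\xi\otimes(u_\gamma+c_\gamma u_o)$ under $x$ is then congruent to
$x_{\gamma\gamma}\xi\otimes u_\gamma+c_\gamma x_{oo}\xi\otimes u_o$
modulo $\K\otimes U_\gamma$. It belongs to
$\K\otimes W_\gamma(c_\gamma)$ and $c_\gamma\ne0$, so
$x_{\gamma\gamma}\xi=x_{oo}\xi$.
\end{proof}

\begin{theorem}\label{ampl}
For every von Neumann algebra $\N\subseteq\BK$ some amplification
$\N\otimes1$ is the diagonal of a KS-algebra. In particular, every von
Neumann algebra is $*$-isomorphic to the diagonal of a KS-algebra.
\end{theorem}
\begin{proof}
Take $\Lambda$ so large that $\N'$ is generated by a family
$(h_\gamma)_{\gamma\in\Gamma}$ of self-adjoint operators with
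$1\le h_\gamma\le2$. Let $S$ be the diagonal operator on $\h$ with
entries $S_{oo}=1$ and $S_{\gamma\gamma}=h_\gamma$. The algebra
$\A=S^{-1}\mathcal{C}S$ is reflexive by Lemma~\ref{cui}.

A self-adjoint element of $\A$ must be a diagonal matrix, so it has the
form $y\oplus\bigoplus_\gamma h_\gamma^{-1}yh_\gamma$. Such an operator
is self-adjoint if and only if $y=y^*$ and $y$ commutes with every
$h_\gamma^2$. This means that $y$ is a self-adjoint element of $\N$, and
then the operator is $y\otimes1$. Since $\Delta(\A)$ is spanned by its
self-adjoint elements, $\Delta(\A)=\N\otimes1$.

Let $\B\supseteq\A$ be a reflexive algebra with diagonal $\N\otimes1$.
Then $\widetilde\B=S\B S^{-1}$ is reflexive and contains $\mathcal{C}$.
Fix $\gamma\in\Gamma$. The projection $p_\gamma$ onto
$\K\otimes u_\gamma$ is not in $\N\otimes1$, so it is not in $\B$. It
commutes with $S$, so it is not in $\widetilde\B$ either. By
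reflexivity, $\widetilde\B$ has a closed invariant subspace which is not
invariant under $p_\gamma$. Since $\mathcal{C}$ contains $\BK\otimes1$,
this subspace has the form $\K\otimes W$. The failure of invariance
under $p_\gamma$ means that $u_\gamma\notin W$, although some vector in
$W$ has a non-zero coordinate at $\gamma$.

The algebra $\mathcal{C}$ contains all matrix units above the diagonal
with indices in $\Gamma$. So if a vector in $W$ has a non-zero
coordinate at $\delta\in\Gamma$, then $U_\delta\subseteq W$. This
applies to $\delta=\gamma$, and it cannot apply to any $\delta>\gamma$
because $u_\gamma\notin W$. Hence
$$
U_\gamma\subseteq W\subseteq
U_\gamma\oplus\Complex u_\gamma\oplus\Complex u_o .
$$
The space $W\ominus U_\gamma$ does not contain $u_\gamma$ and does not
lie in $\Complex u_o$. Therefore $W=W_\gamma(c_\gamma)$ for some
$c_\gamma\ne0$. This holds for every $\gamma$, so Lemma~\ref{cui} gives
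$\widetilde\B\subseteq\mathcal{C}$. Thus $\B=\A$.
\end{proof}

\begin{remark}
The algebra constructed in Theorem~\ref{ampl} is not strong: the
entries $x_{o\gamma}$ can be allowed to be arbitrary without changing
the diagonal (compare~\cite[Lemma 3.1]{Cui}). For algebras with
separable predual Theorem~\ref{main} gives a strong KS-algebra. We do
not know whether every von Neumann algebra is $*$-isomorphic to the
diagonal of a strong one. Nor have we determined, beyond
Theorem~\ref{main} and Proposition~\ref{abelian}, when amplification is
unnecessary on a non-separable space.
\end{remark}

\end{document}
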